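\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,geometry,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\area}{\textrm{area term}}

\begin{document}

\title{\bf Screening and the logarithmic coefficient of the entanglement entropy of Maxwell fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logarithmic coefficient of the entropy of a Maxwell field, regulated by the mutual information across a spherical shell, is known to change from $-16/45$ to the anomaly $-31/45$ when the shell is thinner than the Compton wavelengths of electric charges and monopoles. We show that this condition on the shell is not needed. Charged particles give a mass to the holonomies of the replica manifold, and this changes the coefficient for large spheres even if the shell is arbitrarily many Compton wavelengths wide. For $N$ Maxwell fields and massive dyons whose charges span $N_q$ dimensions, the coefficient is $-16N/45-N_q/6$, and there is a double logarithm with coefficient $(2N-N_q)/4$. For wide shells the calculation is controlled at any coupling, so charges and monopoles can be treated together. In weakly coupled QED we also compute the crossover function. The approach to the asymptotic value is not monotonic, and its scale is set by a quantum Fisher information rather than by the fluctuations of the electric flux.
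\end{abstract}

\tableofcontents

\section{Introduction}

The entanglement entropy of a ball in a four dimensional conformal field theory contains a logarithmic term, whose coefficient is normally fixed by the Euler anomaly \cite{Solodukhin,CHM}. The free Maxwell field is an exception. The anomaly predicts $-31/45$, while direct calculations give $-16/45$ \cite{Dowker,CH15}.

The problem can be posed without a cutoff. Let $A$ be the ball of radius $R-\epsilon/2$ and $B$ the exterior of the concentric ball of radius $R+\epsilon/2$. Define $S_{\rm reg}=I(A,B)/2$, with $I$ the vacuum mutual information. For the free field \cite{CH15,CHMP,Abate},
\be
S^{\rm free}_{\rm reg}=\area-\frac{16}{45}\log\frac R\epsilon+\frac12\log\log\frac R\epsilon+{\cal O}(1)\,. \label{free}
\ee
By ``area term'' we always mean a term strictly proportional to $R^2$.

Casini, Huerta, Mag\'an and Pontello \cite{CHMP} found that charged particles of mass $m$ modify this result when $m\epsilon\ll1$. Electric charges add $-1/6$ to the logarithmic coefficient. By duality monopoles should add the same amount, and the anomaly is recovered. For $m\epsilon\gg1$ they expected the free coefficient. This remains the accepted account \cite{Lectures,Abate,Araujo}.

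Several questions are left open. One would like to know whether an infrared coefficient really depends on $\epsilon$, and how it passes from one value to the other. In addition, the calculation of \cite{CHMP} is made at lowest order in the coupling, and Dirac quantization prevents charges and monopoles from being weakly coupled at the same time.

We consider any theory whose only massless particles are $N$ photons. Each massive particle has a vector $v\in\mathbb R^{2N}$ of electric and magnetic charges with respect to the canonically normalized fields. These vectors generate a lattice, whose rank we call $N_q$. Our main result concerns the R\'enyi mutual information $I_n$ for $R\to\infty$ at \emph{fixed} $\epsilon$. For every integer $n\ge2$,
\be
I_n-I_n^{\rm free}=\area-\frac{N_q}{3}\log\frac R\epsilon-\frac{N_q}{2}\log\log\frac R\epsilon+{\cal O}(1)\,,\label{mainn}
\ee
where $I_n^{\rm free}$ refers to $N$ free Maxwell fields. The two logarithmic coefficients are independent of $n$. Continuing to $n=1$ and using (\ref{free}),
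\be
S_{\rm reg}=\area-\left(\frac{16N}{45}+\frac{N_q}{6}\right)\log\frac R\epsilon+\frac{2N-N_q}{4}\log\log\frac R\epsilon+{\cal O}(1)\,.\label{main}
\ee
For $N_q=2N$ this gives the anomaly, and the double logarithm cancels. The width $\epsilon$ only determines a screening length $\xi$, beyond which (\ref{main}) applies.

We derive this in two regimes, which can be combined for different particles. In the \emph{weak} regime the coupling is small and $m\epsilon$ has any fixed value. In the \emph{heavy} regime $\epsilon$ is much larger than the Compton wavelengths and sizes of the particles, and the couplings are arbitrary. The heavy regime covers charges and monopoles together.

For weakly coupled QED we also obtain the dependence on $R/\xi$. For example, for a heavy Dirac fermion the running logarithmic coefficient is
\be
{\cal C}(R)=-\frac{16}{45}-\frac12\int_0^1du\;G\!\left(\frac{R^2}{\xi^2}\sqrt{1-u^2}\right),\qquad
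\xi^2=\frac{\epsilon\,\log(\xi/\epsilon)}{\alpha\,m\,K_1(2m\epsilon)}\,,\label{dirac}
\ee
where $\alpha=e^2/4\pi$ and
\be
G(x)=\sum_{l\ge0}\frac{(2l+1)\,x^2}{(l(l+1)+x)^2}-x\,.\label{G}
\ee
The screening length grows roughly as $e^{m\epsilon}$, but it is always finite.

Our tools are the replica path integral and effective field theory. Within them, (\ref{mainn}) is obtained to all orders in a loop expansion, whose parameter is small in both regimes. This is not a constructive proof. We carry out the continuation in $n$ explicitly for the QED crossover. In the other cases (\ref{main}) relies on the usual replica continuation of the coefficients in (\ref{mainn}).

Section \ref{how} explains the mechanism and section \ref{calc} derives (\ref{mainn}). Earlier work is discussed in section \ref{lit}, and the crossover is computed in section \ref{cross}.

\section{How can heavy charges be felt across a wide shell?}
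\label{how}

Let $Z_n(W)$ be the partition function on $n$ copies of Euclidean space glued cyclically along $W$. Then\footnote{Contact terms attached to a single entangling surface cancel in this ratio.}
\be
(n-1)\,I_n=\log\frac{Z_n(A\cup B)\,Z_1^n}{Z_n(A)\,Z_n(B)}\,.
\ee
The manifolds for $A$ and for $B$ are simply connected, but the one for $A\cup B$ is not. In coordinates $(\tau,r,\Omega)$ it is described by the $n$-sheeted cover $X_n$ of the half plane $r>0$ branched at $z=\pm\epsilon/2$, where $z=r-R+i\tau$. The part of $X_n$ with $|z|>\epsilon$ consists of $n$ separate ends, each formed by the upper half of one sheet and the lower half of the next. The ends are joined by a neck of size $\epsilon$. The surface $X_n$ has genus zero and $n-1$ independent cycles.

Let $\lambda_j(\Omega)$ be the line integral of the gauge potential across the shell on sheet $j$. These $n$ segments have the same end points, so the combinations
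\be
\phi_j=\lambda_j-\lambda_{j+1}\,,\qquad \sum_j\phi_j=0\,,
\ee
are gauge invariant. For a flat connection $\phi_j$ is the holonomy around the $j$-th end. We include the dual potentials, so each $\phi_j$ has $2N$ components. A particle that crosses the shell on sheet $j$ and returns on sheet $k$ acquires the phase $e^{iv\cdot(\lambda_j-\lambda_k)}$. We write $\phi_a$, with $a=1/n,\dots,(n-1)/n$, for the unitary Fourier transform in $j$.

Now integrate out the massive particles and the short wavelength photons. The result is local on scales larger than $\epsilon$ and $1/m$. Its field independent part gives an area term and a constant, since terms odd in the extrinsic curvature cancel between the two sides. Terms built from the field strength renormalize the couplings, are total derivatives, or are irrelevant. For $Z_n(A)$ and $Z_n(B)$ there is nothing else. For $Z_n(A\cup B)$ gauge invariance also allows a potential for $\phi$, and we have
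\be
(n-1)(I_n-I_n^{\rm free})=\area+{\cal O}(1)+\log\left\langle e^{-R^2\int d\Omega\,\left(V(\phi)+\cdots\right)}\right\rangle_{\rm free}\,.\label{eft}
\ee
The dots stand for terms with gradients, curvatures or field strengths, which we consider in section \ref{effect}. The potential is multiplied by $R^2$. However small it is, it cannot be neglected for a large sphere.

To find $V$ it suffices to take planar boundaries of area ${\cal A}$ and a flat background connection. We concentrate the connection on the middle plane of each sheet, and use the direction across the shell as Euclidean time. One of the twist operators creates a state $|\sigma\rangle$ of the $n$-copy theory, and the other absorbs it. Hence
\be
e^{-{\cal A}V}=\frac{\langle\sigma|\,e^{-\epsilon H}\,e^{i\sum_j\lambda_j\cdot Q_j}\,|\sigma\rangle}{\langle\sigma|\,e^{-\epsilon H}\,|\sigma\rangle}\,,\label{char}
\ee
where $Q_j$ is the charge vector of copy $j$, and $\sum_jQ_j=0$ on $|\sigma\rangle$.

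This is the characteristic function of a probability distribution for the $Q_j$. The Hessian of $V$ at the origin is therefore their covariance per unit area. For each stable particle, $|\sigma\rangle$ has a component with the particle on one copy and its antiparticle on the next. This amplitude cannot vanish identically, because it has a kinematic pole with fixed residue. The pole describes a particle that passes far from the twist operator and emerges on the neighbouring sheet \cite{CCD,Doyon}. These pairs couple to $v\cdot\phi_j$, and their charges generate all the allowed configurations of the $Q_j$.

In the weak regime, (\ref{char}) is evaluated with free matter. Then $V$ is an integral over transverse momenta of the same quantity for two dimensional fields, each of which has a positive covariance. In the heavy regime the pairs form a dilute gas along the surface, and
\be
V=\sum_v\sum_{j\ne k}\zeta_{v,\,j-k}\left[1-\cos\left(v\cdot(\lambda_j-\lambda_k)\right)\right].\label{gas}
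\ee
The fugacities $\zeta$ are squared norms per unit area, so they are non-negative. For $j-k=\pm1$ they are strictly positive, and of order $e^{-2m_v\epsilon}$ up to powers. Photon exchange at distances below $\epsilon$ changes their values but not these properties. States with more particles are subleading in every direction of charge space. Indeed, a neutral state that contains one particle with charge outside a given subspace contains at least two.

The conclusion is the same in both regimes. The potential depends only on the $N_q(n-1)$ components of $\phi$ along the span of the charges, and it is periodic in them. On the resulting torus it has a single absolute minimum, at $\phi=0$, with a positive definite Hessian. These components become massive, and the others stay massless.

\section{Calculation of the correction for large spheres}
\label{calc}

To evaluate (\ref{eft}) we need the distribution of $\phi$ in the free theory. We compute it first, and then add the potential.

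\subsection{Holonomies of the free Maxwell field}

We smear the loops over the neck. Given numbers $s_j$ with zero sum, choose a smooth function $f$ on $X_n$ that equals $s_j$ on the $j$-th end and is even in $r-R$. We set $s\cdot\phi=\int_{X_n}df\wedge A$. We also smear over a distance of order $\epsilon$ along the sphere, which only affects angular momenta $l\gtrsim R/\epsilon$. A change of smearing is compensated by a change of the coefficients in (\ref{eft}).

For $l\ge1$ only one of the two photon polarizations contributes to this holonomy. Gauging away the component along $dY_{lm}$, we write it as $A=Y_{lm}\,b$, with $b$ a one-form on $X_n$. Its action is
\be
\frac12\int_{X_n}d\tau\,dr\left[r^2(\mathrm{curl}\,b)^2+l(l+1)|b|^2\right].
\ee
The variance of $s\cdot\phi_{lm}$ is the maximum over $b$ of $2\int df\wedge b$ minus twice the action. We use $-r^2(\mathrm{curl}\,b)^2=\min_u(u^2/r^2+2u\,\mathrm{curl}\,b)$, integrate by parts, and maximize over $b$. With $h=f-u$ this gives
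\be
\langle(s\cdot\phi_{lm})^2\rangle=\frac1{l(l+1)}\,\min_h\int_{X_n}d\tau\,dr\left[|\nabla h|^2+\frac{l(l+1)}{r^2}(h-f)^2\right].\label{var}
\ee

For $l\ll R/\epsilon$ the minimizer is found by matching. On the $j$-th end, $h-s_j$ solves the massive wave equation in the hyperbolic plane. In terms of the Legendre function of the second kind,
\be
h=s_j-q_j\,{\sf Q}_l\!\left(1+\frac{|z|^2}{2rR}\right)\simeq s_j-q_j\left(\log\frac{2R}{|z|}-H_l\right),\qquad \epsilon\ll|z|\ll\frac Rl\,,\label{outer}
\ee
where $H_l=1+\frac12+\cdots+\frac1l$.

In the neck the mass term is negligible and $h$ is harmonic. With $t=z/\epsilon+1/2$, the solution in the Fourier sector $a$ is proportional to
\be
\int_1^t dt'\,t'^{\,a-1}(t'-1)^{-a}+\int_1^{\bar t}dt'\,t'^{\,-a}(t'-1)^{a-1}\,.
\ee
This has monodromies $e^{\pm2\pi ia}$ and vanishes at both branch points, since the two beta integrals cancel at $t=0$. At large $t$ the first integral is $\log t-\gamma-\psi(1-a)$, and the second is $\log\bar t-\gamma-\psi(a)$. Therefore
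\be
h_a\simeq q_a\left(\log\frac{|z|}\epsilon+c_a\right),\qquad c_a=-\gamma-\frac{\psi(a)+\psi(1-a)}2\,.
\ee
Matching with (\ref{outer}) gives $q_a=s_a/\kappa_l$, where
\be
\kappa_l=\log\frac{2R}{\epsilon}-H_l+c_a\,,\label{kappa}
\ee
up to corrections of order $(l\epsilon/R)^2$ times logarithms. By the equation of motion, the minimum in (\ref{var}) equals $\int\nabla h\cdot\nabla f=2\pi\,s\cdot q$. We obtain
\be
\langle|\phi_{a,lm}|^2\rangle=\frac{2\pi}{l(l+1)\,\kappa_l}\,.\label{cov}
\ee

We use (\ref{cov}) to define $\kappa_l$ for all $l$. Because of the angular smearing, it grows rapidly for $l\gg R/\epsilon$. For $l\gg1$ the integrand of (\ref{var}) is concentrated at $|z|\ll R$, and we can expand $1/r^2$ around $r=R$. Odd orders vanish by reflection. With $k=(l+\frac12)/R$ this gives
\be
\kappa_l=\kappa(k)+R^{-2}\kappa^{(1)}(k)+\cdots\,.\label{exp}
\ee
We only need these functions for $k\epsilon\ll1$. There, (\ref{kappa}) and the expansion of $H_l$ give
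\be
\kappa(k)\simeq\log\frac2{k\epsilon}-\gamma+c_a\,,\qquad\kappa^{(1)}(k)\simeq-\frac1{24k^2}\,.\label{small}
\ee

The constant mode of $\phi$ is a flat connection, and it is uniformly distributed on its torus. Integrating over it forces the total current of a product of Wilson loops to be trivial in homology.

The 't Hooft loops obey the same selection rule, because otherwise the Bianchi identity with sources has no solution. They couple to the other polarization, and by the duality of the free theory they have the same covariance (\ref{cov}). There is no Dirac phase between electric and magnetic loops, since all intersection numbers on a surface of genus zero vanish. Thus all $2N$ components of $\phi$ are independent Gaussian fields with covariance (\ref{cov}). No expansion in the charges has been made.

\subsection{The effect of the potential}
\label{effect}

We first keep only the quadratic part of $V$. Let $M^2/2\pi$ be one of the $N_q(n-1)$ positive eigenvalues of its Hessian. The corresponding component contributes to the logarithm in (\ref{eft}) the amount
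\be
-\frac12\log(M^2R^2)-\frac12T+\textrm{const}\,,\qquad T=\sum_{l\ge1}(2l+1)\log\left(1+\frac{M^2R^2}{l(l+1)\kappa_l}\right).\label{T}
\ee
The first term comes from the constant mode. Using (\ref{exp}) and $l(l+1)=k^2R^2-\frac14$, the logarithm in $T$ is $g(k)+R^{-2}g^{(1)}(k)+{\cal O}(l^{-4})$, with
\be
g=\log\left(1+\frac{M^2}{k^2\kappa}\right),\qquad g^{(1)}=\frac{M^2}{M^2+k^2\kappa}\left(\frac1{4k^2}-\frac{\kappa^{(1)}}\kappa\right).
\ee

We now apply the midpoint Euler--Maclaurin formula. The integral starts at $k=1/R$, and the end point correction is $g(1/R)/12+{\cal O}(1)$. Extending the integral to $k=0$ adds $g(1/R)+{\cal O}(1)$, which we must subtract. The remainder is bounded, because the derivatives of $g$ with respect to $\log k$ are bounded. Hence
\be
T=2R^2\int_0^\infty dk\,k\,g(k)-\frac{11}{12}\,g(1/R)+2\int_{1/R}^\infty dk\,k\,g^{(1)}(k)+{\cal O}(1)\,.\label{EM}
\ee
The first term is an area term. In units of $\epsilon$, (\ref{small}) gives for the other two
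\begin{align}
g(1/R)&=2\log R-\log\log R+{\cal O}(1)\,,\\
2\int_{1/R}^\infty dk\,k\,g^{(1)}&=\frac12\log R+\frac1{12}\log\log R+{\cal O}(1)\,.
\end{align}
Then $T=\area-\frac43\log R+\log\log R+{\cal O}(1)$, and the contribution (\ref{T}) is
\be
\area-\frac13\log\frac R\epsilon-\frac12\log\log\frac R\epsilon+{\cal O}(1)\,.
\ee
The coefficients depend neither on $M$ nor on $a$. Summing over the $N_q(n-1)$ massive components and dividing by $n-1$ gives (\ref{mainn}).

It remains to justify the expansion around the quadratic theory, and to show that its higher orders do not change the logarithms. Define the screening length by
\be
M^2\xi^2=L\,,\qquad L=\log(\xi/\epsilon)\,.\label{xi}
\ee
The number $L$ is large in both regimes: $L\simeq\frac12\log(1/\alpha)$ in the weak one, and $L\simeq m\epsilon$ in the heavy one. By (\ref{cov}), the modes of wavelength of order $\xi$ have variance of order $1/L$. The expansion parameter is therefore $v^2/L$, which is small even for monopoles if the shell is wide enough.

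The shorter modes have a total variance of order $\log L$. In the weak regime this is harmless, since $\alpha\log L\to0$. In the heavy regime it multiplies each fugacity by a power of $L$, which we absorb by normal ordering at the scale $\xi$. Appendix \ref{gauss} justifies this step without expanding the cosines. If there are widely separated screening lengths, we proceed one threshold at a time. Setting the heavier components to zero leaves, for the others, a sum of cosines with non-negative coefficients, as before.

The propagator of a massive component is
\be
D(\Omega,\Omega')=\frac12\sum_{l\ge0}\frac{(2l+1)\,P_l(\Omega\cdot\Omega')}{l(l+1)\kappa_l+M^2R^2}\,.
\ee
Its long distance behaviour is found by expanding in $1/M^2$. Apart from the factor $2l+1$, the first coefficient that is not a polynomial in $l(l+1)$ is proportional to $l(l+1)H_l$. Up to contact terms and normalization, these are the eigenvalues of the kernel $(1-\Omega\cdot\Omega')^{-2}$. Thus $D$ falls as $d^{-4}$ at distances $d\gg\xi$.

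There are no tadpoles, because no linear function of $\phi$ is invariant under cyclic permutations of the replicas. Every connected vacuum graph is then one-particle irreducible. Suppose its vertices are grouped into $p\ge2$ clusters at mutual distances of order $d$. Each cluster emits at least two long lines, so there are at least $p$ such lines. This region of integration contributes at most of order $d^{2(p-1)}d^{-4p}\le d^{-6}$ per unit area. The first curvature correction adds a factor $d^2/R^2$, and the integral still converges. Each graph therefore equals an area term plus a constant, up to terms that vanish as $R\to\infty$.

The same counting applies to the terms omitted in (\ref{eft}). At long distances the massive components and the field strength behave as operators of dimension two. The massless components enter only through their gradients, which have dimension one. Apart from total derivatives, the only invariant operator that is not irrelevant is $(\nabla\phi)^2$ for the massless components. It shifts $c_a$ by a small constant $\delta$. Its effect is given by (\ref{EM}) with $g=\log(1+\delta/\kappa)$ and $g^{(1)}=-\delta\,\kappa^{(1)}/(\kappa(\kappa+\delta))$. This is an area term plus a bounded one, which completes the derivation of (\ref{mainn}).

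\subsection{Comments on the literature}
\label{lit}

The closest earlier work is \cite{CHMP}. The role of charges, the need for monopoles, and the value $-1/6$ for thin shells are all due to that paper. There the effect is attributed to the area law for the fluctuations of the electric flux, which follows from the K\"all\'en--Lehmann representation of $\langle FF\rangle$.

This area law is not sufficient by itself. Take a free Maxwell field $F^0$ and decoupled Proca fields $W_i$ of masses $m_i$, and define $F=F^0+\sum_ig_i\,dW_i$. This is a closed two-form with spectral density $\delta(q^2)+\sum_ig_i^2\delta(q^2-m_i^2)$, so its electric flux has area law fluctuations. With $m_i=i\,m$ and $g_i=1/i$, for $i=1,2,\dots$, the area coefficient even diverges as $\epsilon\to0$. Nevertheless, the mutual information is the sum of those of the decoupled fields, and the massive ones contribute no $\log R$. The coefficient is still $-16/45$. In our description this is because $V=0$. In section \ref{cross} we show that the flux fluctuations give only an upper bound on the relevant quantity.

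The determinant of a scalar on the entangling sphere appears in the edge mode calculations \cite{DW1,DW2,Huang,Soni,Ball}. Several of them also contain a logarithmic kernel similar to (\ref{cov}), with a cutoff in place of $\epsilon$. Those works concern the bare entropy of the free field. The importance of charges was also stressed in \cite{Pretko}. The recent results \cite{Abate,Saba} relate the mutual information of free Maxwell fields exactly to that of scalars, and do not include charged matter.

Our methods have several sources. The holonomy potential and its resummation are analogous to the Polyakov loop potential and the Debye mass at finite temperature \cite{GPY}. The dilute gas is treated as in Polyakov's model \cite{Polyakov}. Effective theories for two nearby defects are developed in \cite{Fusion}. The constant mode in (\ref{T}) reproduces the orbifold term of \cite{SS}. The moments (\ref{moments}) below, and their saddle point evaluation, are familiar from the entanglement asymmetry \cite{Ares,Capizzi}. Connections between the asymmetry and the Fisher information are studied in \cite{Ferro,Gotta}.

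\section{How large does the sphere have to be?}
\label{cross}

We now specialize to weakly coupled QED with particles of charge $e$. Write the quadratic part of the potential as
\be
V\simeq\frac{e^2}2\sum_a\chi_n(y_a)\,|\phi_a|^2\,,\qquad y_a=\sin^2\pi a\,,
\ee
so that $M_a^2=2\pi e^2\chi_n(y_a)$. We take $\alpha\to0$ and $R\to\infty$, keeping $m\epsilon$ and $x_a=M_a^2R^2/L$ fixed. The quartic vertex contributes at order $\alpha L\log^2L$, which vanishes in this limit.

Consider $T$ minus the area term in (\ref{EM}). The modes above some fixed $l_0$ contribute ${\cal O}(x/l_0^2)$ to this difference. Below $l_0$ we can replace $\kappa$ by $L$. The difference therefore tends to
\be
{\cal F}(x)=\lim_{l_0\to\infty}\left[\,\sum_{l=1}^{l_0-1}(2l+1)\log\left(1+\frac x{l(l+1)}\right)-x\log\frac{l_0^2}x-x\right].\label{F}
\ee
The constant modes $e\phi_j$ have period $2\pi$, and their normalized integral is $n^{-1/2}\prod_a(8\pi^2R^2\chi_n(y_a))^{-1/2}$. Let $\Delta I_n$ be the mutual information minus those of the decoupled photon and matter fields. We get
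\be
\Delta I_n=\area-\frac1{2(n-1)}\left(\log n+\sum_a\left[{\cal F}(x_a)+\log\left(8\pi^2R^2\chi_n(y_a)\right)\right]\right).\label{scaling}
\ee

To continue in $n$ we need the analytic structure of $\chi_n$. A gauge transformation moves the flat connection in (\ref{char}) onto the cut $A$. This gives
\be
e^{-{\cal A}V}=\frac{\tr\left(\rho\,e^{ie\phi_1Q}\cdots\rho\,e^{ie\phi_nQ}\right)}{\tr\rho^n}\,,\label{moments}
\ee
where $\rho$ is the state of the free matter in $A\cup B$, and $Q$ is the integer charge in $A$. The second order term involves $\tr(\rho^{n-j}Q\rho^jQ)$. In a basis where $\rho$ has eigenvalues $p_i$, its Fourier transform in $j$ is a geometric sum. With $\omega=\log(p_i/p_{i'})$ the result is
\be
{\cal A}\,\chi_n(y)=\frac1{4\,\tr\rho^n}\sum_{i,i'}|Q_{ii'}|^2\,\frac{(p_i^n-p_{i'}^n)\,\sinh\omega}{\sinh^2(\omega/2)+y}\,.\label{spectral}
\ee

All the numerators are non-negative, so $\chi_n$ maps the plane cut along $y\le0$ into itself. The summand of (\ref{scaling}) is then analytic in this cut plane, and grows at most logarithmically in the right half plane. By Cauchy's formula with one subtraction, it suffices to continue the sum for a simple pole. For that case,
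\be
\sum_a\frac1{\sinh^2w+y_a}=\frac{n\coth nw-\coth w}{\sinh w\cosh w}=(n-1)\int_0^1\frac{du}{\sinh^2w+(1-u^2)^{-1}}+{\cal O}((n-1)^2)\,.
\ee
Thus, at $n=1$, the average over $a$ becomes an average over $u\in(0,1)$ with $y=(1-u^2)^{-1}$. Write $\chi(u)=\chi_1((1-u^2)^{-1})$ and $x(u)=2\pi e^2\chi(u)R^2/L$. Then
\be
\Delta I=\area-\frac12-\frac12\int_0^1du\left[{\cal F}(x(u))+\log\left(8\pi^2R^2\chi(u)\right)\right].\label{vN}
\ee

The function $\chi(u)$ has a direct meaning. Setting $n=1$ in (\ref{spectral}) gives
\be
{\cal A}\,\chi(0)=\frac12\sum_{i,i'}|Q_{ii'}|^2\frac{(p_i-p_{i'})^2}{p_i+p_{i'}}=\frac{F_Q}4\,,\qquad(1-u^2)\,\chi(0)\le\chi(u)\le\chi(0)\,.\label{fisher}
\ee
Here $F_Q$ is the quantum Fisher information \cite{BC} for a phase rotation of $A$ relative to $B$. It obeys
\be
\frac{|\langle[Q,O]\rangle|^2}{\mathrm{Var}(O)}\le F_Q\le\frac4{e^2}\langle\Phi^2\rangle\,.\label{bounds}
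\ee

The lower bound is the Cram\'er--Rao inequality, valid for any observable $O$ in $A\cup B$. Take $O$ to be a sum of translates along the surface of $i(\psi_A^\dagger\psi_B-\psi_B^\dagger\psi_A)$, with smeared charged fields chosen so that $\langle\psi_A^\dagger\psi_B\rangle>0$. The numerator grows as ${\cal A}^2$ and the variance as ${\cal A}$. Hence $\chi(0)>0$ for every $\epsilon$.

In the upper bound, $\Phi$ is the total electric flux smeared inside the shell. By Gauss' law $\Phi/e$ generates the same rotation on the global pure state, and the Fisher information cannot increase under restriction. This is the precise relation to the flux fluctuations of \cite{CHMP}.

We define the running coefficient by ${\cal C}=\frac12(R\,\partial_R-R^2\partial_R^2)S_{\rm reg}$. This removes area terms and constants, and returns the coefficient of $\log R$. On functions of $x\propto R^2$ the operator is $-2x^2\partial_x^2$. From (\ref{F}) we have $-x^2\partial_x^2({\cal F}+\log x)=G(x)$, with $G$ defined in (\ref{G}). The double logarithm in (\ref{free}) contributes only at order $1/L$. Therefore
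\be
{\cal C}(R)=-\frac{16}{45}-\frac12\int_0^1du\;G\!\left(\frac{R^2}{\xi^2}\,\frac{\chi(u)}{\chi(0)}\right),\qquad\xi^2=\frac{L}{2\pi^2\alpha\,(F_Q/{\cal A})}\,.\label{C}
\ee

At small $x$ we have $G=1-x+\cdots$. At large $x$, the expansion $\sum_l(2l+1)e^{-t\,l(l+1)}=1/t+1/3+t/15+\cdots$ gives $G=1/3+2/(15x)+\cdots$. Since $G$ is bounded and $\chi(u)>0$, the limit $R/\xi\to\infty$ can be taken inside the integral. It gives $-16/45-1/6$, in agreement with (\ref{main}). In (\ref{scaling}), then, the limits $n\to1$ and $R/\xi\to\infty$ commute.

For $m\epsilon\gg1$ there is also a range of radii with $R^2V\ll1$, where the potential can be neglected altogether. The coefficient thus has three plateaus,
\be
{\cal C}\simeq\begin{cases}-16/45\,,&\epsilon\ll R\ll\chi(0)^{-1/2}\,,\\-77/90\,,&\chi(0)^{-1/2}\ll R\ll\xi\,,\\-47/90\,,&\xi\ll R\,.\end{cases}
\ee
The first is the behaviour expected in \cite{CHMP} for wide shells. It lasts for an exponentially large but finite range of radii. On the second, only the constant mode is fixed by the potential. If monopoles exist, the coefficient finally reaches $-31/45$ beyond their own screening length.

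For a Dirac fermion with $m\epsilon\gg1$, appendix \ref{diracapp} gives
\be
\chi(u)=\frac{m\,K_1(2m\epsilon)}{8\pi^2\epsilon}\,\sqrt{1-u^2}\,.\label{chiD}
\ee
Inserting this into (\ref{C}) yields (\ref{dirac}).

\section{Final remarks}

The logarithmic coefficient in (\ref{main}) can be written as $-31N/45+(2N-N_q)/6$. The number $2N-N_q$ counts the exactly conserved two-form currents of the theory. Each of them adds $1/6$ to the anomaly and $1/4$ to the coefficient of the double logarithm. A current that is only approximately conserved eventually adds nothing, however heavy the particles that violate it.

Only the rank of the charge lattice matters. A single species of dyons shifts the coefficient by $-1/6$, although it carries both kinds of charge. On the other hand, the spectrum need not be complete to give the anomaly, since a sublattice of finite index is enough. For a theory with $N_q=2N$, the infrared anomaly can be read from $R\to\infty$ alone, without sending $\epsilon$ to zero.

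We have not treated strongly coupled charges with $m\epsilon\lesssim1$. The positivity in (\ref{char}) and the logarithmic growth of $\kappa$ suggest that (\ref{main}) holds there too, but we have no expansion parameter for that case. It would also be interesting to obtain (\ref{vN}) directly from the operator algebras, without replicas.

\appendix

\section{The Gaussian limit at arbitrary coupling}
\label{gauss}

We show that, for the potential (\ref{gas}) and the covariance (\ref{cov}), the quadratic approximation becomes exact as $L\to\infty$ with $R/\xi$ and the charges fixed. Up to an area term, the exponent in (\ref{eft}) is
\be
U=\sum_iY_i\int d\Omega\,\cos(v_i\cdot\phi)\,,\qquad Y_i=R^2\zeta_i\ge0\,,
\ee
where the finitely many $v_i$ now also carry replica indices. Split $\phi=\phi_0+\eta+\phi_>$ into the modes $l=0$, $1\le l\le l_*$ and $l>l_*$, with $l_*$ of the order of a power of $L$. Define
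\be
Y_i^*=Y_i\,e^{-\langle(v_i\cdot\phi_>)^2\rangle/2}\,.
\ee
We use $c$ and $C$ for positive constants independent of $L$. The condition $R\sim\xi$ means that $Y_i^*\le CL$ for all $i$, and that $Y_i^*\ge cL$ for a set of $v_i$ generating the lattice. Since $\langle\phi_>^2\rangle={\cal O}(\log L)$ for any $l_*$, we have $Y_i\le L^p$ for some fixed $p\ge1$. We choose $l_*=L^{p+1}R/\xi$.

First we integrate over $\phi_>$. Taking $h=f$ in (\ref{var}) shows that each mode has variance at most $C/l^2$. Regarded as a function of the normalized Gaussian variables in $\phi_>$, the quantity $U$ then has squared gradient at most $CL^{2p}/l_*^2$. Jensen's inequality and Gaussian concentration \cite{BLM} state that $0\le\log\langle e^U\rangle-\langle U\rangle\le\frac12\sup|\nabla U|^2$. Hence, uniformly in the other modes,
\be
\log\langle e^U\rangle_>=4\pi\sum_iY_i^*-W+{\cal O}(L^{-2})\,,\qquad W=\sum_iY_i^*\int d\Omega\left[1-\cos\left(v_i\cdot(\phi_0+\eta)\right)\right].
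\ee
Since $l_*/R$ is fixed, (\ref{exp}) shows that $\langle\phi_>^2\rangle$ depends on $R$ only at order $1/l_*$. Thus $\sum_iY_i^*$ is an area term, up to a vanishing error.

Next we compare $W\ge0$ with its quadratic part $W_2\ge0$. The sum (\ref{T}), cut off at $l_*$, is ${\cal O}(\log L)$. Therefore $\langle e^{-W_2}\rangle\ge L^{-C}$, and we may discard any contribution smaller than all powers of $1/L$.

The field $\eta$ is Gaussian, with pointwise variance ${\cal O}(\log L/L)$. Markov's inequality for high moments then lets us discard the event $\int|\eta|^4>L^{-3/2}$. Outside this event $\int|\eta|^2\le CL^{-3/4}$. As $\eta$ has zero mean on the sphere, it follows that
\be
W\ge cL|\phi_0|^2-CL^{1/4}\,,
\ee
where $|\phi_0|$ is the distance to the origin of the torus. We can therefore also discard $|\phi_0|>L^{-1/3}$. The same two exclusions are valid for $W_2$. In the remaining region,
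\be
|W-W_2|\le CL\left(|\phi_0|^4+\int|\eta|^4\right)\le CL^{-1/3}\,.
\ee
We conclude that $\langle e^{-W}\rangle=\langle e^{-W_2}\rangle\,(1+{\cal O}(L^{-1/3}))$. In particular, for integer $n$ the function ${\cal F}$ also describes the crossover for monopoles and dyons, with masses computed from the $Y_i^*$.

\section{Screening by a heavy Dirac fermion}
\label{diracapp}

Consider first a two dimensional Dirac field of mass $\mu$, and two half lines separated by $\epsilon$. Let $b_s$ and $d_s$ be the Fourier transforms in rapidity of the particle and antiparticle annihilation operators. Up to phases, the modes of modular energy $2\pi s$ in two complementary wedges are
\be
\frac{e^{\pi s/2}b_s+e^{-\pi s/2}d^\dagger_{-s}}{\sqrt{2\cosh\pi s}}\,,\qquad\frac{e^{\pi s/2}b_{-s}-e^{-\pi s/2}d^\dagger_{s}}{\sqrt{2\cosh\pi s}}\,.
\ee
We translate one wedge away from the other by $\epsilon$, and use $\int d\theta\,e^{i\mu\epsilon\sinh\theta-i\nu\theta}=2e^{\pi\nu/2}K_{i\nu}(\mu\epsilon)$. The correlator $C(s,s')$ between a mode $s$ in $A$ and a mode $s'$ in $B$ then satisfies
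\be
|C(s,s')|^2=\frac{K_{i(s+s')}(\mu\epsilon)^2}{4\pi^2\cosh\pi s\,\cosh\pi s'}\,.
\ee

The leading exponential at large $\mu\epsilon$ is of second order in $C$, and at this order pairs of modes contribute additively. Put $w=s-s'$. The two states with exactly one of the modes occupied have probabilities
\be
p_\pm=\frac{e^{\pm\pi w}}{4\cosh\pi s\,\cosh\pi s'}\,.
\ee
The correlator mixes them, so the charge in $A$ acquires the matrix element $|Q_{+-}|^2=|C|^2/(p_+-p_-)^2$. Substituting into (\ref{spectral}) at $n=1$, the singularity at $w=0$ cancels and we find
\be
\chi^{(2d)}_1(y)=\frac1{4\pi^2}\int_{-\infty}^\infty d\nu\,K_{i\nu}(\mu\epsilon)^2\int_{-\infty}^\infty dw\,\frac{\cosh\pi w}{\sinh^2\pi w+y}=\frac{K_0(2\mu\epsilon)}{4\pi\sqrt y}\,.
\ee
The two integrals equal $\pi K_0(2\mu\epsilon)$ and $y^{-1/2}$. As a check of the normalization, the same expansion gives the mutual information
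\be
\int ds\,ds'\,|C|^2\,\frac{\log(p_+/p_-)}{p_+-p_-}=\frac14K_0(2\mu\epsilon)\,,
\ee
which is the known result for a Dirac field \cite{CCD,Review}.

A four dimensional Dirac field reduces to two such fields for each transverse momentum $p_\perp$, with $\mu^2=m^2+p_\perp^2$ \cite{Review}. Therefore
\be
\chi_1(y)=\frac1\pi\int_m^\infty d\mu\,\mu\,\frac{K_0(2\mu\epsilon)}{4\pi\sqrt y}=\frac{m\,K_1(2m\epsilon)}{8\pi^2\epsilon\sqrt y}\,,
\ee
which is (\ref{chiD}).

\end{document}
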